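\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Tr}{\operatorname{Tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

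\begin{document}

\title{A Weyl Law for K-Cycles on Limit Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott constructed signature-type K-cycles on limit sets of Kleinian groups
and showed, in the quasiFuchsian case, that they are $p$-summable for large
$p$. For a geometrically finite group with critical exponent $\delta > 1$,
we prove that the quasiFuchsian and Sierpinski-type cycles obey a Weyl law
of dimension $\delta$. This determines their summability exactly. It also
extends the Connes-Sullivan trace formula for the Patterson-Sullivan measure
to all dimensions and to groups with cusps, with a positive constant that is
independent of the Dixmier trace.
\end{abstract}
\maketitle

\section{Introduction} \label{intro}

A quasiFuchsian subgroup $\Gamma$ of $\Isom^+(H^{n+1})$ has a limit set
$\Lambda \subset S^n$ that is a topological sphere, typically a fractal one.
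There is an equivariant parametrization of $\Lambda$ by a round sphere.
By means of it, functions $a$ on $\Lambda$ act on the differential forms of
the round sphere, where one has a signature-type operator $F$ of order
zero. The commutator $[F,a]$ is compact and serves as a quantized
differential of $a$. This paper is about the geometry that is encoded in its
singular values $s_1 \ge s_2 \ge \ldots$.

When $\Lambda$ is a quasicircle in $S^2$, the subject goes back to Connes and
Sullivan \cite[Chapter IV.3]{Connes}. Their trace theorem was given a complete
proof by Connes, Sukochev and Zanin \cite[Theorem 1.1]{CSZ}. It concerns a
finitely generated, nonFuchsian group without parabolic elements. If
$\phi : S^1 \rightarrow \Lambda \subset \C$ is the boundary value of the
Riemann map, and $\delta$ is the critical exponent, then the theorem says that
$s_j([F,\phi]) = O(j^{-1/\delta})$. It also says that a bounded trace on the
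weak trace class, applied to $(f \circ \phi) \, |[F,\phi]|^\delta$, gives a
multiple of the integral of $f$ against the conformal measure. The multiple
is allowed to depend on the trace, and is shown to be positive for a
special class of Dixmier traces. There is a parallel result for quadratic
Julia sets \cite{CMSZ}.

Lott constructed the corresponding K-cycles in all dimensions, along with
cycles on limit sets of Sierpinski type \cite[Sections 9 and 10]{Lott}. In the
quasiFuchsian case he proved $p$-summability for sufficiently large $p$. He
asked whether the infimum of such $p$ is $\delta$, as it is for quasicircles
\cite[Section 11]{Lott}.

We find the exact asymptotics of the singular values. Suppose that $\Gamma$ is
geometrically finite, with cusps allowed, and that $\delta > 1$. Take $S^n$ to
be the smallest round sphere containing $\Lambda$, and let $\mu$ be the
Patterson-Sullivan measure. For both of these families of cycles, in even and
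odd dimensions, we show that there is a constant $c > 0$ such that
\begin{equation} \label{introweyl}
\lim_{j \rightarrow \infty} j \, s_j([F,a])^\delta \: = \:
c \int_\Lambda |da|^\delta \, d\mu
\end{equation}
for all real $a \in C^1(S^n)$. Furthermore,
\begin{equation} \label{introtrace}
\Tr_\omega \left( f \, |[F,a]|^\delta \right) \: = \:
c \int_\Lambda f \, |da|^\delta \, d\mu
\end{equation}
for all $f \in C(\Lambda)$ and every Dixmier trace $\Tr_\omega$. The full
statement, which allows complex $a$, is Theorem \ref{main}.

In particular, the cycles are $p$-summable if and only if $p > \delta$. This
answers Lott's question for geometrically finite groups with $\delta > 1$.
For an arbitrary quasiFuchsian group we show that the threshold, among
exponents $p > 1$, is the upper box dimension of $\Lambda$, which can
exceed $\delta$. Already for quasicircles, the Weyl law strengthens the
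theorem of \cite{CSZ}. It replaces the upper bound by an asymptotic equality,
removes the dependence on the trace and permits parabolic elements.
We do not treat the case $\delta \le 1$, and we do not have a closed formula
for $c$.

For smooth functions on a manifold, asymptotics like (\ref{introweyl}) follow
from the work of Birman and Solomyak \cite{BS}; see \cite{FSZ} for Sobolev
functions. Our functions are in general only H\"older continuous on the
parametrizing sphere. At that regularity one has criteria for membership in
Schatten and weak Schatten ideals, due to Janson-Wolff \cite{JW} and
Rochberg-Semmes \cite{RS}, and extended to metric spaces by Hyt\"onen
\cite{Hytonen}. However, Gimperlein and Goffeng showed that a Weyl law can
fail, and that the Dixmier trace can depend on $\omega$ \cite{GG}. Thus the
group has to enter the proof of (\ref{introweyl}).

Section \ref{setup} describes the cycles. Section \ref{geometry} contains the
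facts that we need about limit sets. In Section \ref{convex} we replace the
counting function of the singular values by a convex functional. Section
\ref{summability} gives two-sided bounds for the singular values, using a
Whitney decomposition in the manner of \cite{RS}. Section \ref{forms} shows
that, to leading order, $[F,a]$ depends locally and equivariantly on $da$.

The Weyl law is then proved in two steps. In Section \ref{ultra} we show that
any generalized limit of the counting functional has the form of the
right-hand side of (\ref{introweyl}). The idea of recognizing $\mu$ by its
transformation law is due to Connes and Sullivan. To handle the dependence on
the length and direction of $da$, we combine it with an ergodicity theorem of
Winter \cite{Winter}. In Section \ref{weyl} we show that all of the
generalized limits agree. The group copies the spectral information at one
scale to every finer scale, and convexity says that nothing is lost when
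the copies are assembled. This is an operator version of Fekete's
superadditivity argument. Section \ref{dixmier} derives the trace formula.

Other operators on limit sets have been studied with similar aims. Emerson and
Nica constructed finitely summable Fredholm modules for boundary actions of
hyperbolic groups \cite{EN}. Sharp recovered Patterson-Sullivan measures from
spectral triples built on Markov codings \cite{Sharp}. Kajino used renewal
theory to obtain Weyl laws for Laplacians on certain circle packings
\cite{Kajino}.

\section{Operators on parametrized limit sets} \label{setup}

In this section we fix the class of groups and operators, give examples and
state the main theorem. General references for the geometry are
\cite{Bowditch} and \cite{Nicholls}.

\subsection{The group}

We use the ball model of $H^{n+1}$, with origin $o$ and boundary
$S^n \subset \R^{n+1}$. The coordinate functions on $\R^{n+1}$ are
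$X_0, \ldots, X_n$. Distances on spheres are chordal, and $B(x,r)$ denotes a
closed Euclidean ball. A M\"obius transformation $g$ has a conformal factor
$|Dg|$, and
\begin{equation} \label{mobius}
|gx - gy|^2 \: = \: |Dg(x)| \, |Dg(y)| \, |x-y|^2.
\end{equation}
The letters $c$ and $C$ stand for positive constants that may change from
line to line.

Let $\Gamma \subset \Isom^+(H^{n+1})$ be discrete, torsion-free and
nonelementary, acting on the left, with limit set $\Lambda$ and critical
exponent $\delta$. Unless otherwise stated, we make the following assumption.

\begin{assumption} \label{assgroup}
$\Gamma$ is geometrically finite, $\delta > 1$, and $\Lambda$ is not
contained in a proper round subsphere of $S^n$.
\end{assumption}

Geometric finiteness means that each limit point is conical or bounded
parabolic \cite{Bowditch}. It is preserved by equivariant homeomorphisms of
limit sets. The last condition in Assumption \ref{assgroup} is a
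normalization. One achieves it by passing to the smallest round sphere that
contains $\Lambda$, and to the subgroup of index at most two that preserves
its orientation.

There is a unique probability measure $\mu$ on $\Lambda$ such that
\begin{equation} \label{conformal}
\mu(\gamma A) \: = \: \int_A |D\gamma|^\delta \, d\mu
\end{equation}
for all $\gamma \in \Gamma$ and all Borel sets $A$. This is the
Patterson-Sullivan measure. It has no atoms and its support is $\Lambda$
\cite{Nicholls,Sullivan84}.

\subsection{The operator}

Fix $m \ge 1$. Let $\cY$ be a nonempty family of oriented round $m$-spheres in
a unit sphere $S^{n'} \subset \R^{n'+1}$. Let $\Lambda'$ be the closure of
their union.

\begin{assumption} \label{asspar}
1. There is a $C$ such that for all $r > 0$, a ball of radius $r$ meets at
most $C$ members of $\cY$ of diameter at least $r$. \\
2. We are given a quasisymmetric homeomorphism
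$\phi : \Lambda' \rightarrow \Lambda$. \\
3. We are given a homomorphism $\gamma \mapsto \gamma'$ from $\Gamma$ to the
M\"obius group of $S^{n'}$, such that $\gamma'$ permutes the oriented spheres
of $\cY$ and $\phi \circ \gamma' = \gamma \circ \phi$.
\end{assumption}

Quasisymmetry means that for some homeomorphism $\eta$ of $[0,\infty)$,
\[
|x-y| \le s \, |x-z| \quad \Longrightarrow \quad
|\phi x - \phi y| \le \eta(s) \, |\phi x - \phi z|.
\]
It implies that $\phi$ is H\"older continuous on each $Y \in \cY$, and that
\begin{equation} \label{qsdiam}
\frac{\diam \phi(A)}{\diam \phi(A')} \: \le \:
\eta \left( \frac{2 \diam A}{\diam A'} \right)
\end{equation}
for sets $A \subset A' \subset \Lambda'$ of positive diameter
\cite[Proposition 10.8 and Corollary 11.5]{Heinonen}.

Let $P$ be a self-adjoint classical pseudodifferential operator of order zero
on the complex $k$-forms of $S^m$, for some $0 \le k \le m$. We assume that $P$
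commutes with $\SO(m+1)$, and that its principal symbol is not constant on the
fibers of the cosphere bundle. An orientation-preserving similarity
$S^m \rightarrow Y$ carries $P$ to an operator $P_Y$, which does not depend on
the similarity. Put
\begin{equation} \label{HF}
H \: = \: \bigoplus_{Y \in \cY} L^2(Y; \wedge^k), \qquad
F \: = \: \bigoplus_{Y \in \cY} P_Y.
\end{equation}
A bounded Borel function $f$ on $\Lambda$ acts on $H$ as multiplication by
$f \circ \phi$. The formula
\[
U_\gamma^{-1} \psi \: = \: |D\gamma'|^{\frac{m}{2} - k} \, (\gamma')^* \psi
\]
defines a unitary action of $\Gamma$ on $H$, with
$U_\gamma^{-1} f U_\gamma = f \circ \gamma$. We write
$F^\gamma = U_\gamma^{-1} F U_\gamma$. We do not require that $F^\gamma = F$.

\medskip \noindent
{\bf Example 1 : } Let $\Gamma'$ be a torsion-free lattice in
$\Isom^+(H^{m+1})$, acting on $S^{m+1}$ and preserving the hemispheres bounded
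by $S^m$. Let $\phi$ be a quasiconformal homeomorphism of $S^{m+1}$ that
conjugates $\Gamma'$ to a M\"obius group $\Gamma$. Such a $\phi$ is
quasisymmetric. Take $\cY = \{S^m\}$. If $m = 2k$, let
$P = (dd^* - d^*d) \triangle^{-1}$ be the operator of
Connes-Sullivan-Teleman \cite{CST}. If $m = 2k-1$, let $P$ be one of the
projections $E_\pm$ onto the positive and negative spectral subspaces of
$(-i)^k \, d*$, or their difference. These are the operators of
\cite[Section 11]{Lott}. Here $\delta = \dim_H \Lambda \ge m$
\cite{Sullivan84}, so the condition $\delta > 1$ is automatic if $m \ge 2$.

\medskip \noindent
{\bf Example 2 : } Let $\Gamma'$ be a geometrically finite group acting on
$S^{m+1}$. Let $\cY$ consist of the boundaries of an invariant family of round
balls that are components of its domain of discontinuity. Part 1 of Assumption
\ref{asspar} follows by comparing volumes, since the balls are disjoint. Take
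$\phi$, $\Gamma$ and $P$ as in Example 1. This includes the cycles of
\cite[Sections 9.5 and 10.3]{Lott} with $m \ge 1$. (In the odd case one
identifies $H^{-1/2}$ with $L^2$ by $(1+\triangle)^{-1/4}$.) For instance,
$\Lambda$ can be the Sierpinski curve of an acylindrical convex-cocompact
$3$-manifold, or the Apollonian gasket.

\subsection{The main theorem}

Let $\cL^p$ be the Schatten ideal and let $\cL^{p,\infty}$ be the ideal of
compact operators with $s_j = O(j^{-1/p})$. An $\SO(n)$-invariant function on
$\C^n$ defines a function on $T^*S^n \otimes \C$, by means of oriented
orthonormal coframes.

\begin{theorem} \label{main}
Under Assumptions \ref{assgroup} and \ref{asspar}, one has
$[F,a] \in \cL^{\delta,\infty}$ for each Lipschitz function $a$ on $\Lambda$.
There is an $\SO(n)$-invariant norm $|\cdot|_F$ on $\C^n$ such that for all
complex-valued $a \in C^1(S^n)$ and $f \in C(\Lambda)$,
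\begin{equation} \label{mainweyl}
\lim_{j \rightarrow \infty} j \, s_j(f \, [F,a])^\delta \: = \:
\int_\Lambda |f|^\delta \, |da|_F^\delta \, d\mu,
\end{equation}
and for every Dixmier trace,
\begin{equation} \label{maintrace}
\Tr_\omega \left( f \, |[F,a]|^\delta \right) \: = \:
\int_\Lambda f \, |da|_F^\delta \, d\mu.
\end{equation}
In particular, if $da$ does not vanish identically on $\Lambda$ then
$[F,a] \in \cL^p$ exactly when $p > \delta$.
\end{theorem}

On $\R^n$ the norm $|\cdot|_F$ is a multiple of the Euclidean norm. This
gives (\ref{introweyl}) and (\ref{introtrace}).

\section{The limit set at small scales} \label{geometry}

In this section we show that at any scale, most of $\Lambda$ can be magnified
to unit size by elements of $\Gamma$, with bounded distortion.

For $\xi \in \Lambda$ and $0 < r \le 1$, let $\xi_r$ be the point on the ray
from $o$ to $\xi$ at hyperbolic distance $\log(1/r)$ from $o$. Put
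\[
\Lambda(r,R) \: = \: \{ \xi \in \Lambda \: : \: d(\xi_r, \Gamma o) \le R \}.
\]
Let $N(A,r)$ be the least number of balls of radius $r$ needed to cover $A$.
Multiplying $r$ by a fixed constant changes $N(A,r)$ by a bounded factor.

\subsection{Magnification}

Part b of the next lemma is a form of Sullivan's shadow lemma
\cite{Sullivan79}.

\begin{lemma} \label{magnify}
Given $R > 0$ and $\lambda \ge 1$, there are $C \ge 1$ and $r_0 \in (0,1)$ with
the following property. Suppose that $r \le r_0$, $\xi \in \Lambda$,
$\gamma \in \Gamma$ and $d(\xi_r, \gamma o) \le R$. Then \\
a. $|D\gamma| \ge r/C$ on $S^n$, and $|D\gamma| \le Cr$ on the
$1/C$-neighborhood in $S^n$ of $\gamma^{-1}(S^n \cap B(\xi, \lambda r))$. \\
b. $r^\delta/C \le \mu(B(\xi,r)) \le \mu(B(\xi,\lambda r)) \le C r^\delta$. \\
c. If $u \in C^2(\R^{n+1})$ is supported in $B(0,\lambda)$ then the function
$x \mapsto u((\gamma x - \xi)/r)$ has $C^2(S^n)$-norm at most
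$C \|u\|_{C^2}$. \\
d. Some $Y \in \cY$ satisfies $\diam \phi(Y) \ge r/C$ and
$\dist(\xi, \phi(Y)) \le Cr$.
\end{lemma}
\begin{proof}
Let $\sigma : \R^n \cup \{\infty\} \rightarrow S^n$ be inverse stereographic
projection, with $\sigma(0) = \xi$. Define $g$ by $g(\sigma(y)) = \sigma(ry)$.
Then $go = \xi_r$, so $\gamma = gh$ where $h$ lies in the compact set of
isometries that move $o$ by at most $R$. We have
\[
r \: \le \: |Dg(\sigma(y))| \: = \: \frac{r(1+|y|^2)}{1+r^2|y|^2} \: \le \:
r(1+|y|^2).
\]
For small $r$, the set $g^{-1}(S^n \cap B(\xi,\lambda r))$ lies in
$\sigma(B(0,\lambda))$. This gives part a. Part c follows because the maps
$y \mapsto (\sigma(ry) - \sigma(0))/r$ are uniformly $C^2$-bounded on bounded
sets.

By part a, $\gamma^{-1}(S^n \cap B(\xi,r))$ contains a spherical ball of
definite radius around $\gamma^{-1}\xi \in \Lambda$. The measures of such
balls are bounded below. Part b now follows from (\ref{conformal}) and part a.

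Fix $Y_0 \in \cY$. The diameter of $h \phi(Y_0)$ is bounded below, so this set
contains a point $\sigma(y)$ with $|y| \le C$. By part a and (\ref{mobius}),
the sphere $Y = \gamma' Y_0$ satisfies part d.
\end{proof}

\subsection{Cusps}

If $\Gamma$ is convex-cocompact then $\Lambda(r,R) = \Lambda$ for large $R$.
In general we estimate the complement by summing over horoballs, a method
that is familiar from \cite{SU,SV,Sullivan84}.

\begin{lemma} \label{cusp}
For large $R$ there are numbers $\epsilon_R$, tending to zero as
$R \rightarrow \infty$, such that for all $r \in (0,1]$,
\[
N(\Lambda - \Lambda(r,R), r) \: \le \: \epsilon_R \, r^{-\delta}, \qquad
\mu(\Lambda - \Lambda(r,R)) \: \le \: \epsilon_R.
\]
\end{lemma}
\begin{proof}
We use the following standard facts
\cite{Bowditch,Nicholls,Sullivan79,Sullivan84}. At most $Ce^{\delta s}$ points
of $\Gamma o$ lie within distance $s$ of $o$. There is an invariant family of
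disjoint horoballs, not containing $o$, which are based at the parabolic points
and form finitely many orbits. If $\xi_r$ is not at depth more than $s$ in one
of them then $d(\xi_r, \Gamma o)$ is bounded in terms of $s$. The rank $\kappa$
of a cusp satisfies $1 \le \kappa < 2\delta$.

The point of a horoball $\cH$ that is nearest to $o$ lies on the ray to its
base point, and hence is within a bounded distance of $\Gamma o$. A ball of
fixed radius meets boundedly many of the horoballs. Therefore
\begin{equation} \label{horocount}
\# \{ \cH \: : \: d(o,\cH) \le s \} \: \le \: C e^{\delta s}.
\end{equation}

Given $u \ge 3$, let $E_\cH$ be the set of $\xi \in \Lambda$ for which $\xi_r$
has depth at least $\log u$ in $\cH$. These sets cover
$\Lambda - \Lambda(r,R)$ once $R$ is large, depending only on $u$.
Take half-space coordinates $(y,h)$ in which $\cH = \{h \ge 1\}$ and
$o = (0,h_0)$. Then $h_0 = e^{-d(o,\cH)}$. Put $\tau = h_0/r$.

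Suppose that $y \in \R^n$ lies in $E_\cH$, and let $(y_1,h)$ be the
corresponding point $\xi_r$. Then $u \le h \le \tau$. The ray from $o$ to $y$
rises above the height $h_0$. Hence $|y| \ge h_0$, and the ray is an arc of a
circle of radius $(|y|^2 + h_0^2)/(2|y|) \le |y|$. Thus
\[
\frac{1}{2r} \: \le \: \cosh d(o,\xi_r) \: = \:
\frac{|y_1|^2 + h^2 + h_0^2}{2hh_0} \: \le \: \frac{3|y|^2}{2uh_0}.
\]
We conclude that $E_\cH$ is empty unless $\tau \ge u$, and that
$E_\cH \subset \{|y| \ge \rho_0\} \cup \{\infty\}$ with
$\rho_0 = (u\tau/3)^{1/2}$.

In these coordinates, the chordal distance and the measure $\mu$ are
\[
\frac{2h_0 |y-y'|}{(h_0^2+|y|^2)^{1/2}(h_0^2+|y'|^2)^{1/2}}
\qquad \text{and} \qquad
\left( \frac{h_0}{h_0^2+|y|^2} \right)^\delta d\nu(y).
\]
By (\ref{conformal}), the Radon measure $\nu$ is invariant under the
stabilizer of $\cH$ and depends equivariantly on $\cH$. The stabilizer acts
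cocompactly on $\Lambda - \{\infty\}$, which lies within a bounded distance of
an affine $\kappa$-plane. Hence for $1 \le b \le \rho$, the set
$\Lambda \cap \{|y| \le 2\rho\}$ has $\nu$-measure at most $C\rho^\kappa$ and
is covered by $C(\rho/b)^\kappa$ sets of Euclidean diameter at most $b$. The
constants are uniform, since there are finitely many orbits of horoballs.

For $\rho_0 \le \rho \le \tau$, take $b = \rho^2/\tau$. We find that
$\Lambda \cap \{\rho \le |y| \le 2\rho\}$ is covered by $C(\tau/\rho)^\kappa$
sets of chordal diameter at most $2r$. The set $\{|y| \ge \tau\}$ is within
chordal distance $2r$ of $\infty$. Summing over $\rho = 2^i \rho_0$, and using
$\mu(\{\infty\}) = 0$, gives
\[
N(E_\cH, r) \: \le \: C (\tau/u)^{\kappa/2}, \qquad
\mu(E_\cH) \: \le \: C (r\tau)^\delta (u\tau)^{\kappa/2 - \delta}.
\]
These bounds remain true if $\kappa$ is replaced by the maximal rank. By
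(\ref{horocount}), at most $C (e^i u r)^{-\delta}$ horoballs have
$e^i u \le \tau < e^{i+1} u$. Summing over $i \ge 0$, with $\kappa < 2\delta$,
we obtain
\[
\sum_\cH N(E_\cH,r) \: \le \: C u^{-\delta} r^{-\delta}, \qquad
\sum_\cH \mu(E_\cH) \: \le \: C u^{\kappa - 2\delta}.
\]
As $u$ can be taken arbitrarily large, this proves the lemma.
\end{proof}

\begin{corollary} \label{cover}
We have $N(\Lambda,r) \le C r^{-\delta}$ for $r \le 1$. For closed sets
$A \subset \Lambda$, the quantity $\limsup_{r \rightarrow 0} r^\delta N(A,r)$
tends to zero uniformly as $\mu(A) \rightarrow 0$.
\end{corollary}
\begin{proof}
Take a maximal family of disjoint balls of radius $r$ with centers in
$A \cap \Lambda(r,R)$. The doubled balls cover this set. The original balls
lie in the $r$-neighborhood of $A$, and each has measure at least $r^\delta/C$
by Lemma \ref{magnify}.b. Thus
$\limsup_{r \rightarrow 0} r^\delta N(A,r) \le \epsilon_R + C_R \, \mu(A)$ for
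all large $R$. Both claims follow.
\end{proof}

\section{A convex counting function} \label{convex}

In this section we collect some elementary properties of the first Riesz mean
of the singular values.

Fix $p > 1$. For a compact operator $T$, let ${\bf n}(u,T)$ be the number of
singular values greater than $u$. For $t > 0$, put
\begin{equation} \label{Psi}
\Psi_t(T) \: = \: t^{p-1} \int_t^\infty {\bf n}(u,T) \, du \: = \:
t^{p-1} \sup_{J \ge 0} \left( \sum_{j=1}^J s_j(T) - Jt \right).
\end{equation}
The sum of the first $J$ singular values is a norm, so $\Psi_t$ is convex. It
is unitarily invariant, invariant under adjoints and additive on direct sums.
It does not increase when $T$ is multiplied on either side by a contraction.
For $\lambda > 0$,
\begin{equation} \label{scaling}
\Psi_t(\lambda T) \: = \: \lambda^p \, \Psi_{t/\lambda}(T).
\end{equation}
If $\|\cdot\|_1$ denotes the trace norm then (\ref{Psi}) also shows that
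\begin{equation} \label{split}
\|T - T'\| \le t \quad \Longrightarrow \quad
\Psi_t(T) \le t^{p-1} \|T'\|_1.
\end{equation}

Put
\[
\|T\|_{p,\infty} \: = \: \sup_{t > 0} \Psi_t(T)^{1/p}, \qquad
\|T\|_{\ess} \: = \: \limsup_{t \rightarrow 0} \Psi_t(T)^{1/p}.
\]
These are homogeneous and have convex sublevel sets. Since
\[
t^p \, {\bf n}(2t,T) \: \le \: \Psi_t(T) \: \le \:
(p-1)^{-1} \sup_u u^p \, {\bf n}(u,T),
\]
the first is a norm that defines $\cL^{p,\infty}$, and the second is a
seminorm on that ideal.

We call $T$ {\em negligible} if $\|T\|_{\ess} = 0$, and write $T \equiv T'$ if
$T - T'$ is negligible. A family of operators is {\em uniformly negligible} if
it is bounded in $\cL^{p,\infty}$ and $\Psi_t \rightarrow 0$ uniformly on it
as $t \rightarrow 0$. This property is preserved under sums of two families,
and under multiplication by uniformly bounded operators.

\begin{lemma} \label{psilemma}
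a. For $S,T \in \cL^{p,\infty}$ and $0 < \epsilon \le 1$,
\[
\Psi_t(T+S) \: \le \: \Psi_t(T) + 2^{p-1} \epsilon \, \|T\|_{p,\infty}^p +
(2/\epsilon)^{p-1} \, \Psi_{\epsilon t/2}(S).
\]
b. If $e_1, \ldots, e_M$ are mutually orthogonal projections then
$\Psi_t(T) \ge \sum_i \Psi_t(e_i T e_i)$. \\
c. If $\lim_{t \rightarrow 0} \Psi_t(T) = I < \infty$ then
$\lim_{j \rightarrow \infty} j \, s_j(T)^p = (p-1) I$.
\end{lemma}
\begin{proof}
For part a, apply convexity and (\ref{scaling}) to
\[
T + S \: = \: (1-\epsilon) \, T + \frac{\epsilon}{2} \, (2T) +
\frac{\epsilon}{2} \, (2S/\epsilon).
\]
For part b, we can add a projection so that $\sum e_i = 1$. Then
$\sum e_i T e_i$ is the average of the conjugates of $T$ by the unitaries
$\sum \pm e_i$.

For part c, given $\lambda > 1$, the number ${\bf n}(t,T)$ lies between the
averages of ${\bf n}(\cdot,T)$ over $[t,\lambda t]$ and over $[t/\lambda,t]$.
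Letting $t \rightarrow 0$ and then $\lambda \rightarrow 1$ gives
$t^p \, {\bf n}(t,T) \rightarrow (p-1)I$, which is equivalent to the claim.
\end{proof}

Part a takes the place of the asymptotic perturbation lemma of Birman and
Solomyak. It implies that the functions $\Psi_t$ are uniformly equicontinuous
on bounded subsets of $\cL^{p,\infty}$. It also implies that
$\Psi_t(T+S) - \Psi_t(T) \rightarrow 0$ as $t \rightarrow 0$, uniformly for $T$
in a bounded set and $S$ in a uniformly negligible family.

\section{Sharp summability} \label{summability}

In this section we bound $\Psi_t([F,a])$ from above and below in terms of
covering numbers of $\Lambda$. The group is not used until Proposition
\ref{sharp}.

\subsection{The kernel}

Let $K_Y(x,y)$ be the Schwartz kernel of $P_Y$, away from the diagonal. We
view it as an endomorphism of $\wedge^k \C^{n'+1}$, by including the forms on
$Y$ orthogonally. It is defined for every oriented round $m$-sphere $Y$ in
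$\R^{n'+1}$, and is covariant of degree $-m$ under similarities. If $Y$ is an
oriented affine $m$-plane, let $K_Y$ be the convolution kernel, homogeneous of
degree $-m$, that is determined by the principal symbol of $P$. It does not
vanish identically off the diagonal, since the symbol is not constant.

In local coordinates, the kernel of a classical operator of order zero is the
sum of such a homogeneous kernel, depending smoothly on the base point, and a
remainder whose $j$-th derivatives are $O(|x-y|^{-m-j+1/2})$. Consequently
$K_Y$ depends continuously on $Y$ in the space of oriented spheres {\em and
planes}, in the sense of $C^\infty$-convergence on compact sets off the
diagonal. Another consequence is that there is a $c_0 \in (0,\frac12)$ such
that for any sphere $Y$, any $x \in Y$ and any $0 < \ell \le \diam Y$,
\begin{equation} \label{nondeg}
|K_Y(x,y)| \ge c \, \ell^{-m} \quad \text{for some } y \in Y \text{ with }
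|x-y| = c_0 \ell.
\end{equation}

Let $g$ be a M\"obius transformation of $\R^{n'+1} \cup \{\infty\}$. We call
$g^{-1}(\infty)$ its {\em pole}. With $O_g = \wedge^k (Dg/|Dg|)$, put
\[
K^g_Y(x,y) \: = \: |Dg(x)|^{m/2} \, |Dg(y)|^{m/2} \:
O_g(x)^{-1} K_{gY}(gx,gy) \, O_g(y).
\]
If we extend $\gamma'$ so that it preserves the unit ball then
$K_Y^{\gamma'}$ is the kernel of $F^\gamma$ on $Y$.

\begin{lemma} \label{kernel}
Let $\nabla^j$ denote differentiation along $Y \times Y$, with
$0 \le j \le 2m+1$. \\
a. We have $|\nabla^j K_Y(x,y)| \le C |x-y|^{-m-j}$. \\
b. Given $d > 0$, there is a bounded nondecreasing function $w$ on
$(0,\infty)$, with $w(0+) = 0$, such that
\[
|\nabla^j (K_Y^g - K_Y)(x,y)| \: \le \: w(|x-y|) \, |x-y|^{-m-j}
\]
whenever $|x-y| \le 2$ and both $x$ and $y$ have distance at least $d$ from
the pole of $g$.
\end{lemma}
\begin{proof}
Put $s = |x-y|$. After applying a similarity, we can assume that $x = 0$ and
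$|y| = 1$. The pairs $(Y,y)$, where $y$ is a unit vector and $Y$ is an oriented
sphere or plane through $0$ and $y$, form a compact space. This proves part a.

The kernel $K_Y^g$ is unchanged if $g$ is followed by a similarity. Hence we
can also assume that $g(0) = 0$ and $Dg(0) = \Id$. Then
$g(z) = \iota(\iota(z) - b)$ for some $b \in \R^{n'+1}$, where $\iota$ is
inversion in the unit sphere. The pole $\iota(b)$ has distance at least
$d/s \ge d/2$ from $0$ and from $y$. In particular, $|b| \le s/d$. The triples
$(Y,y,b)$ for which these two distances are at least $d/2$ form a compact
space. On it, $|\nabla^j(K_Y^g - K_Y)(0,y)|$ is continuous and vanishes where
$b = 0$. Part b follows from uniform continuity.
\end{proof}

\subsection{A Whitney decomposition}

In this subsection we cut the kernel into Whitney pieces, as in \cite{RS}. We
then group the pieces by the size of their images in $\Lambda$.

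For each $Y \in \cY$ and each $\ell \in 2^\Z$ with $\ell \le 2 \diam Y$, choose
a maximal $\ell$-separated subset of $Y$. A {\em cell} is a triple
$Q = (Y,\ell,z)$ with $z$ in this subset. We also write $Q$ for the set
$Y \cap B(z,4\ell)$, whose diameter lies in $[\ell/2, 8\ell]$. Let $e_Q$ be the
projection of $H$ onto the forms on $Y$ that are supported in $Q$. Put
\[
d_Q \: = \: \diam \phi(Q), \qquad
\cG_l \: = \: \{ Q \: : \: 2^{-l} < d_Q \le 2^{1-l} \} \quad (l \ge 0).
\]
By the uniform continuity of $\phi^{-1}$, the sizes $\ell$ of the cells in
$\cG_l$ tend to zero uniformly as $l \rightarrow \infty$.

\begin{lemma} \label{overlap}
A ball of radius $2^{-l}$ meets $\phi(Q)$ for at most $C$ cells $Q \in \cG_l$.
\end{lemma}
\begin{proof}
If $Q_1$ and $Q_2$ are two such cells then
$\diam \phi(Q_1 \cup Q_2) \le 6 \, d_{Q_i}$ for $i = 1,2$. By (\ref{qsdiam}),
$\diam(Q_1 \cup Q_2) \le C \diam Q_i$. Hence $\ell_2$ is comparable to
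$\ell_1$, and $|z_1 - z_2| \le C \ell_1$. Fix $Q_1$. Since
$\diam Y_2 \ge \ell_2/2$, Assumption \ref{asspar}.1 leaves boundedly many
choices for $Y_2$. For each of them there are boundedly many choices for
$\ell_2$ and $z_2$.
\end{proof}

\begin{lemma} \label{blocks}
Suppose that $T_Q = e_Q T_Q e_Q$ and $\|T_Q\|_1 \le w_l \, d_Q$ for
$Q \in \cG_l$, where $0 \le w_l \le 1$. Then
$T = \sum_l \sum_{Q \in \cG_l} T_Q$ converges in norm, and for each Borel set
$A \subset \Lambda$,
\begin{equation} \label{blockbound}
\Psi_t(1_A T) \: \le \: C \, t^{p-1} \sum_{l \ge 0, \: 2^{-l} \ge t/C}
w_l \, 2^{-l} \, N(A, 2^{-l}).
\end{equation}
If $N(\Lambda,r) = O(r^{-p})$ then $\|T\|_{p,\infty} \le C$ and
\begin{equation} \label{localbound}
\|1_A T\|_{\ess}^p \: \le \: C \limsup_{r \rightarrow 0} r^p N(A,r).
\end{equation}
If in addition $(w_l)$ is a fixed sequence tending to zero then the operators
$T$ form a uniformly negligible family.
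\end{lemma}
\begin{proof}
By Lemma \ref{overlap}, $\cG_l$ is finite and
$\sum_{Q \in \cG_l} e_Q \le C$. Put $T_l = \sum_{Q \in \cG_l} T_Q$. For
$\psi_1, \psi_2 \in H$,
\[
|\langle T_l \psi_1, \psi_2 \rangle| \: \le \:
2^{1-l} \sum_{Q \in \cG_l} \|e_Q \psi_1\| \, \|e_Q \psi_2\| \: \le \:
C \, 2^{-l} \, \|\psi_1\| \, \|\psi_2\|.
\]
Thus the series converges, and the terms with $2^{-l} < t/C$ have total norm
at most $t$. Next, $1_A T_Q = 0$ unless $\phi(Q)$ meets $A$. Lemma
\ref{overlap} then gives $\|1_A T_l\|_1 \le C w_l 2^{-l} N(A,2^{-l})$. Now
(\ref{blockbound}) follows from (\ref{split}).

The right-hand side of (\ref{blockbound}) is a sum of the numbers
$w_l \, 2^{-lp} N(A,2^{-l})$ with weights $C (2^l t)^{p-1}$. As $p > 1$, the
total weight is bounded, and each weight tends to zero with $t$. This implies
the other assertions.
\end{proof}

For fixed $Y$ and $\ell$, choose a partition of unity $\{\pi_Q\}$ on $Y$, with
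$\pi_Q$ supported in $B(z,2\ell)$ and $|\nabla^j \pi_Q| \le C_j \ell^{-j}$. Fix
a nonnegative $\zeta \in C^\infty_c((\frac12,2))$ such that
$\sum_{i \in \Z} \zeta(2^i s) = 1$ for $s > 0$. Let $K_Q$ be the operator with
kernel
\begin{equation} \label{piece}
\pi_Q(x) \: \zeta(|x-y|/\ell) \: K_Y(x,y).
\end{equation}
Then $K_Q = e_Q K_Q e_Q$. After a dilation by $1/\ell$, the sphere $Y$ has
radius at least $\frac14$. The rescaled kernel has a support of bounded
diameter and, by Lemma \ref{kernel}.a, a bounded $C^{2m+1}$-norm. In a bounded
number of charts it has an absolutely convergent Fourier expansion, whose
terms have bounded rank. Hence $\|K_Q\|_1 \le C$. Subtracting a constant from
a Lipschitz function $a$ on $\Lambda$, we see that
\begin{equation} \label{piecebound}
\| [K_Q,a] \|_1 \: \le \: C \Lip(a) \, d_Q.
\end{equation}

The operator $[P_Y,a]$ has the integrable kernel
$K_Y(x,y) (a(\phi y) - a(\phi x))$. Indeed, this formula is standard for smooth
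functions on $Y$, and extends to the H\"older function $a \circ \phi$ by
approximation in a smaller H\"older norm. The cutoffs in (\ref{piece}) sum to
one off the diagonal. By dominated convergence,
\begin{equation} \label{expansion}
[F,a] \: = \: \sum_l \sum_{Q \in \cG_l} [K_Q,a].
\end{equation}

\subsection{Two-sided bounds}

\begin{lemma} \label{lower}
Suppose that $B_1, \ldots, B_M$ are disjoint balls of radius $r$, each centered
on a set $\phi(Y)$ of diameter at least $r$. Then with $t = cr$,
\[
\sum_{j=0}^n \Psi_t([F,X_j]) \: \ge \: M t^p.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{psilemma}.b, it is enough to find, for each such ball
$B = B(\phi x, r)$, an index $j$ with $\|1_B [F,X_j] 1_B\| \ge 2cr$.

As $Y$ is connected, there are points $z \in Y$ with
$|\phi z - \phi x| = r/3$. Let $\ell$ be the distance from $x$ to the nearest
one. Then $\phi(Y \cap B(x,\ell)) \subset B$. Choose $y$ as in (\ref{nondeg}).
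Quasisymmetry gives $|\phi x - \phi y| \ge r/(3\eta(1/c_0))$. Choose $j$ to
maximize $|X_j(\phi x) - X_j(\phi y)|$. The kernel of $[P_Y,X_j]$ has a value
$\mathsf k$ at $(x,y)$ with $|\mathsf k| \ge c \, r \ell^{-m}$.

By quasisymmetry and Lemma \ref{kernel}.a, there is a fixed small $c_1 > 0$
such that this kernel differs from $\mathsf k$ by at most $|\mathsf k|/2$ on
$B(x,c_1\ell) \times B(y,c_1\ell)$. Both balls meet $Y$ in sets of volume
comparable to $\ell^m$. Testing the operator on constant vectors supported in
these two sets gives the required bound.
\end{proof}

\begin{proposition} \label{sharp}
Take $p = \delta$. Then $\|[F,a]\|_{\delta,\infty} \le C \Lip(a)$, and
\[
\liminf_{t \rightarrow 0} \: \sum_{j=0}^n \Psi_t([F,X_j]) \: > \: 0.
\]
\end{proposition}
\begin{proof}
The upper bound follows from Corollary \ref{cover}, Lemma \ref{blocks},
(\ref{piecebound}) and (\ref{expansion}).

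Choose $R$ with $\epsilon_R \le \frac12$, and let $C_1$ be the constant in
Lemma \ref{magnify}.d. For small $r$, take a maximal subset of $\Lambda(r,R)$
whose points are more than $5C_1 r$ apart. By Lemma \ref{cusp}, and Lemma
\ref{magnify}.b with $\lambda = 5C_1$, it has at least $c r^{-\delta}$ points.
Each of them is within $C_1 r$ of a point on a set $\phi(Y)$ of diameter at
least $r/C_1$. The balls of radius $r/C_1$ around the latter points are
disjoint, so Lemma \ref{lower} applies.
\end{proof}

The next proposition does not use Assumption \ref{assgroup}, or even the
group. In particular, it covers the infinitely generated groups that are
allowed in \cite[Section 11]{Lott}.

\begin{proposition} \label{box}
Suppose that $\cY = \{S^m\}$ and $p > 1$. Then $[F,a] \in \cL^{p,\infty}$ for
all $a \in C^\infty(S^n)$ if and only if $N(\Lambda,r) = O(r^{-p})$. Hence the
infimum of the $p > 1$ for which all of these commutators lie in $\cL^p$ is the
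upper box dimension of $\Lambda$.
\end{proposition}
\begin{proof}
Sufficiency follows from Lemma \ref{blocks}, (\ref{piecebound}) and
(\ref{expansion}). For necessity, apply Lemma \ref{lower} to a maximal family
of disjoint balls of radius $r$ centered on $\Lambda = \phi(S^m)$.
\end{proof}

\noindent
{\bf Remark : } Some finiteness condition is needed for the threshold to be
$\delta$. Let $\Gamma$ be a nontrivial normal subgroup, with nonamenable
quotient, of a torsion-free cocompact lattice in $\Isom^+(H^{m+1})$, where
$m \ge 2$. Take $\phi = \Id$. Then $\Lambda = S^m$ and the threshold is $m$,
whereas $\delta < m$ by a theorem of Brooks \cite{Brooks}.

\section{Quantized one-forms} \label{forms}

In this section we attach an operator to each continuous one-form along
$\Lambda$, and establish its calculus modulo negligible operators. From now on,
$p = \delta$.

\subsection{Asymptotic invariance of $F$}

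In this subsection we compare $F^\gamma$ with $F$. For the even cycles of
Examples 1 and 2 the two are equal, and the subsection can be skipped.

Let $A(\gamma,L)$ be the set of $\xi \in \Lambda$ such that $|D\gamma| \le L$
on $S^n \cap B(\xi,1/L)$.

\begin{proposition} \label{invariance}
Fix $L \ge 1$. The operators
\[
1_{A(\gamma,L)} \, [F^\gamma - F, a] \, 1_{A(\gamma,L)},
\qquad \gamma \in \Gamma, \quad \Lip(a) \le 1,
\]
form a uniformly negligible family. In particular, $[F^\gamma,a] \equiv [F,a]$
for each $\gamma \in \Gamma$ and each Lipschitz function $a$.
\end{proposition}
\begin{proof}
We claim that there is a $d > 0$, independent of $\gamma$, such that the pole
of $\gamma'$ has distance at least $d$ from $\phi^{-1}(A(\gamma,L))$. If not,
there are $\gamma_i \in \Gamma$ and $\xi_i \in A(\gamma_i,L)$ such that the
points $\phi^{-1}\xi_i$ and the poles $z_i$ of $\gamma_i'$ converge to the same
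$z \in \Lambda'$. We have $|D\gamma_i'(x)| = (|z_i|^2 - 1)/|x - z_i|^2$. By
(\ref{mobius}), the diameter of $\gamma_i'(\Lambda' - B(z,\rho))$ tends to zero
for each $\rho > 0$. On the other hand, $\gamma_i' = \phi^{-1} \gamma_i \phi$
on $\Lambda'$, and $|D\gamma_i| \le L$ on $S^n \cap B(\xi_i, 1/L)$. So the
diameter of $\gamma_i'(\Lambda' \cap B(z,\rho))$ is as small as we like, for
small $\rho$ and all large $i$. Then $\Lambda' = \gamma_i' \Lambda'$ is a union
of two sets of arbitrarily small diameter, which is absurd.

Let $\chi$ be a smooth cutoff that vanishes within $d/2$ of the pole and equals
one at distance $d$ or more, with derivative bounds depending only on $d$. By
Lemma \ref{kernel}.b, the kernels
\[
K'_Y(x,y) \: = \: \chi(x) \, \chi(y) \, (K_Y^{\gamma'} - K_Y)(x,y)
\]
satisfy $|\nabla^j K'_Y| \le w(|x-y|) \, |x-y|^{-m-j}$ everywhere off the
diagonal, with a function $w$ as in that lemma which is independent of $\gamma$
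and $Y$. Form $K'_Q$ from $K'_Y$ as in (\ref{piece}). The proof of
(\ref{piecebound}) gives $\|[K'_Q,a]\|_1 \le C w(2\ell) \, d_Q$. As in
(\ref{expansion}), the operator in the statement is the compression of
$\sum_Q [K'_Q,a]$ by $1_{A(\gamma,L)}$. Since $\ell \rightarrow 0$ uniformly on
$\cG_l$, Lemma \ref{blocks} proves the first assertion. The second follows
because $A(\gamma,L) = \Lambda$ when $\gamma$ is fixed and $L$ is large.
\end{proof}

\subsection{The calculus}

Let ${\mathcal E}$ be the space of continuous sections of $T^*S^n \otimes \C$
over $\Lambda$. Each $\alpha \in {\mathcal E}$ can be written uniquely as
$\sum_j \alpha_j \, dX_j$ with $\alpha_j \in C(\Lambda)$ and
$\sum_j \alpha_j X_j = 0$. Put
\begin{equation} \label{q}
q(\alpha) \: = \: \sum_{j=0}^n \alpha_j \, [F,X_j].
\end{equation}
Then $q(f\alpha) = f q(\alpha)$ for $f \in C(\Lambda)$, and
$\|q(\alpha)\|_{\delta,\infty} \le C \|\alpha\|_\infty$.

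\begin{proposition} \label{calculus}
a. For $f \in C(\Lambda)$, we have $q(\alpha) f \equiv q(f\alpha)$. Also,
$q(\alpha)^* \equiv - q(\overline{\alpha})$. \\
b. For $a \in C^1(S^n)$, we have $q(da) \equiv [F,a]$. \\
c. For $\gamma \in \Gamma$, we have
$U_\gamma^{-1} q(\alpha) U_\gamma \equiv q(\gamma^* \alpha)$. \\
d. If $\|\alpha\|_\infty$ stays bounded and
$\|\alpha\|_{L^1(\mu)} \rightarrow 0$ then
$\|q(\alpha)\|_{\ess} \rightarrow 0$.
\end{proposition}
\begin{proof}
a. The trace norm of $[[K_Q,X_j],f]$ is at most $C d_Q$ times the oscillation
of $f$ on $\phi(Q)$. By Lemma \ref{blocks} and (\ref{expansion}),
$[[F,X_j],f]$ is negligible. Both statements follow, the second using
$F^* = F$.

b. Put $\alpha = da$ and choose $\xi \in \phi(Q)$. Put
$b = a - a(\xi) - \sum_j \alpha_j(\xi) (X_j - X_j(\xi))$. On $\phi(Q)$ we have
$b = o(d_Q)$ and $\alpha_j - \alpha_j(\xi) = o(1)$, uniformly as
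$d_Q \rightarrow 0$. Hence
\[
[K_Q,a] - \sum_j \alpha_j [K_Q,X_j] \: = \:
[K_Q,b] + \sum_j (\alpha_j(\xi) - \alpha_j) [K_Q,X_j]
\]
has trace norm $o(d_Q)$. Apply Lemma \ref{blocks} again.

c. By Proposition \ref{invariance} and part b,
\begin{align*}
U_\gamma^{-1} q(\alpha) U_\gamma \: & = \:
\sum_j (\alpha_j \circ \gamma) \, [F^\gamma, X_j \circ \gamma] \\
& \equiv \: \sum_j (\alpha_j \circ \gamma) \, q(d(X_j \circ \gamma))
\: = \: q(\gamma^*\alpha).
\end{align*}

d. Suppose that $\|\alpha\|_{L^1(\mu)} \le s^2$. The closed set
$A = \{|\alpha| \ge s\}$ has $\mu(A) \le s$. By (\ref{localbound}),
\[
\|q(\alpha)\|_{\ess} \: \le \: Cs + C \|\alpha\|_\infty
\left( \limsup_{r \rightarrow 0} r^\delta N(A,r) \right)^{1/\delta}.
\]
By Corollary \ref{cover}, this tends to zero with $s$.
\end{proof}

\section{Limits along an ultrafilter} \label{ultra}

In this section we determine the form of an arbitrary generalized limit of
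$\Psi_t(q(\alpha))$.

Let ${\mathcal F} \rightarrow S^n$ be the bundle of oriented conformal
coframes. A point over $\xi$ is an orientation-preserving linear similarity
$e : \R^n \rightarrow T_\xi^* S^n$, whose ratio we denote by $|e|$. Give
${\mathcal F}$ the measure class that comes from $\mu$ on the base and Haar
measure on the fibers.

\begin{lemma} \label{ergodic}
$\Gamma$ acts ergodically on ${\mathcal F}$.
\end{lemma}
\begin{proof}
Put $G = \Isom^+(H^{n+1})$ and let $\mathsf N$ be a horospherical subgroup.
Winter's theorem \cite[Theorem 1.2]{Winter} says that if $n \ge 2$, and if a
torsion-free discrete group $\Gamma$ is Zariski dense in $G$ and has finite
Bowen-Margulis-Sullivan measure, then $\mathsf N$ acts ergodically on
$\Gamma \backslash G$ with respect to the Burger-Roblin measure.

In our case $n \ge \delta > 1$. The finiteness holds for geometrically finite
groups \cite{Sullivan84}. Zariski density holds because $\Gamma$ is
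nonelementary and preserves no proper totally geodesic subspace \cite{CG}.

Now $G$ acts transitively on ${\mathcal F}$ with stabilizer $\mathsf N$. By its
definition, the Burger-Roblin measure lifts to a measure on $G$ whose class is
given by $\mu$ on $S^n$ and the smooth measure class on the fibers of
$G \rightarrow G/\mathsf N \rightarrow S^n$. A $\Gamma$-invariant function on
$G/\mathsf N$ is the same thing as an $\mathsf N$-invariant function on
$\Gamma \backslash G$, so the lemma follows.
\end{proof}

Let $\cU$ be an ultrafilter on $(0,1)$ that converges to $0$. Put
\[
\Psi_\cU(T) \: = \: \lim_{t \rightarrow \cU} \Psi_t(T), \qquad
I(\alpha) \: = \: \Psi_\cU(q(\alpha)).
\]
By Lemma \ref{psilemma}.a, $\Psi_\cU(T) = \Psi_\cU(T')$ when $T \equiv T'$.

\begin{proposition} \label{identify}
There is an $\SO(n)$-invariant norm $|\cdot|_\cU$ on $\C^n$ such that
$I(\alpha) = \int_\Lambda |\alpha|_\cU^\delta \, d\mu$ for all
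$\alpha \in {\mathcal E}$.
\end{proposition}
\begin{proof}
The functional $I$ is convex and nonnegative, with $I(0) = 0$. By Proposition
\ref{calculus}, it is unchanged if $\alpha$ is replaced by $\gamma^*\alpha$, by
$\overline{\alpha}$ or by $e^{is}\alpha$ with $s \in \R$. Suppose that $\alpha$
and $\beta$ have disjoint supports. Choose $f,g \in C(\Lambda)$ with disjoint
supports such that $f\alpha = \alpha$ and $g\beta = \beta$. Then
$q(\alpha) \equiv f q(\alpha) f$ and $q(\beta) \equiv g q(\beta) g$, and the
latter two operators act on orthogonal subspaces. Hence
\begin{equation} \label{additive}
I(\alpha + \beta) \: = \: I(\alpha) + I(\beta).
\end{equation}

By Lemma \ref{psilemma}.a and Proposition \ref{calculus}.d, $I$ is uniformly
continuous for the $L^1(\mu)$-norm on uniformly bounded sets of sections. It
therefore extends to bounded measurable sections, with the same continuity,
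convexity and invariance. Equation (\ref{additive}) holds for measurable
sections that vanish off disjoint Borel sets. This is because, by the
regularity of $\mu$, they can be approximated by continuous sections with
disjoint supports.

Choose a Borel orthonormal trivialization of $T^*S^n$ over $\Lambda$. For
$v \in (\Q + i\Q)^n$, the set function $A \mapsto I(1_A v)$ is a finite measure
that is absolutely continuous with respect to $\mu$. Let $\theta(\xi,v)$ be its
density. For almost every $\xi$, the function $\theta(\xi,\cdot)$ is
nonnegative and satisfies all convexity inequalities with rational
coefficients. On a rational cube it is bounded by the sum of its values at the
vertices, which is integrable in $\xi$. It is therefore locally Lipschitz, and
extends to a convex function on $\C^n$. We have
\begin{equation} \label{integral}
I(\alpha) \: = \: \int_\Lambda \theta(\xi,\alpha(\xi)) \, d\mu(\xi)
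\end{equation}
for simple sections with rational values, by (\ref{additive}). By dominated
convergence, (\ref{integral}) holds for all bounded measurable sections.

We now regard $\theta(\xi,\cdot)$ as a function on $T_\xi^*S^n \otimes \C$.
Apply the identity $I(\gamma^*\alpha) = I(\alpha)$ to the sections $1_A v$ and
use (\ref{conformal}). We find that for almost every $\xi$,
\[
\theta(\xi, \gamma^* v) \: = \: |D\gamma(\xi)|^\delta \, \theta(\gamma\xi, v)
\quad \text{for all } \gamma \in \Gamma, \:
v \in T^*_{\gamma\xi}S^n \otimes \C.
\]
If $e$ is a coframe at $\gamma\xi$ then $|\gamma^* e| = |D\gamma(\xi)| \, |e|$.
So for each $v \in \C^n$, the function
$(\xi,e) \mapsto |e|^{-\delta} \theta(\xi, ev)$ on ${\mathcal F}$ is
$\Gamma$-invariant. By Lemma \ref{ergodic}, it is almost everywhere equal to a
constant $\Theta(v)$. Using this for rational $v$, along with Fubini's theorem
and continuity in $(e,v)$, we obtain that for almost every $\xi$,
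\[
\theta(\xi, ev) \: = \: |e|^\delta \, \Theta(v)
\quad \text{for all } e \in {\mathcal F}_\xi, \: v \in \C^n.
\]

Varying $e$ shows that $\Theta$ is $\SO(n)$-invariant and homogeneous of degree
$\delta$. It is also convex, and invariant under complex conjugation and under
multiplication by $e^{is}$. Hence $|v|_\cU = \Theta(v)^{1/\delta}$ is a
seminorm. Its kernel is the complexification of an $\SO(n)$-invariant subspace
of $\R^n$, so it is $0$ or $\C^n$. By Propositions \ref{sharp} and
\ref{calculus}.b, $\sum_j I(dX_j) > 0$. Thus the kernel is $0$.
\end{proof}

\section{From generalized limits to the Weyl law} \label{weyl}

In this section we show that $\Psi_t(q(\alpha))$ converges, and deduce
(\ref{mainweyl}). We keep the ultrafilter $\cU$ and the functional $I$ of
Section \ref{ultra}.

\begin{proposition} \label{fekete}
For all $\alpha \in {\mathcal E}$, we have
$\liminf_{t \rightarrow 0} \Psi_t(q(\alpha)) \ge I(\alpha)$.
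\end{proposition}
\begin{proof}
Fix $\alpha$ and $\epsilon > 0$. Choose $R$ with $\epsilon_R \le \epsilon$.
Choose $\chi \in C^\infty_c((0,1)^{n+1})$, with $0 \le \chi \le 1$, which
equals one on a set of volume at least $1 - \epsilon$. For $0 \le j \le n$,
choose $u_j \in C^\infty_c(\R^{n+1})$ that agrees with $X_j$ on
$[-1,1]^{n+1}$. We use Lemma \ref{magnify} with this $R$, and with $\lambda$
so large that $B(0,\lambda)$ contains the supports of the $u_j$'s.

Let $r \le r_0$. Divide $\R^{n+1}$ into a grid of cubes of side $r$, and put a
rescaled copy $\chi_i$ of $\chi$ in each cube. By averaging over translations
of the grid, we can arrange that the set where some $\chi_i$ equals one has
$\mu$-measure at least $1 - \epsilon$. Discard the cubes that do not meet
$\Lambda(r,R)$. By Lemma \ref{cusp}, the remaining ones satisfy
\begin{equation} \label{mostmass}
\mu \left( \bigcup_i \{\chi_i = 1\} \right) \: \ge \: 1 - 2\epsilon.
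\end{equation}
By Corollary \ref{cover} there are at most $C_0 r^{-\delta}$ of them, where
$C_0$ does not depend on $\epsilon$. In each one, choose a point
$\xi_i \in \Lambda(r,R)$. Choose $\gamma_i \in \Gamma$ with
$d((\xi_i)_r, \gamma_i o) \le R$.

We magnify the $i$-th piece of $q(\alpha)$ by putting
\[
S_i \: = \: r^{-1} \, U_{\gamma_i}^{-1} \, \chi_i \, q(\alpha) \, \chi_i \,
U_{\gamma_i}.
\]
Define functions
\[
f_i = \chi_i \circ \gamma_i, \qquad
f_{ij} = (\chi_i \alpha_j) \circ \gamma_i, \qquad
b_{ij}(x) = u_j \left( \frac{\gamma_i x - \xi_i}{r} \right).
\]
On the support of $f_i$, the functions $b_{ij}$ and
$r^{-1} X_j \circ \gamma_i$ differ by a constant. Therefore
$S_i = S_i' + S_i''$, where
\[
S_i' \: = \: \sum_j f_{ij} \, [F, b_{ij}] \, f_i, \qquad
S_i'' \: = \: \sum_j f_{ij} \, [F^{\gamma_i} - F, b_{ij}] \, f_i.
\]

Consider these operators for all $r \le r_0$ and all $i$ together. By Lemma
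\ref{magnify}.c, the functions $f_i$ and $b_{ij}$ are bounded in $C^2(S^n)$.
By Lemma \ref{magnify}.a, the derivative of $\gamma_i$ is uniformly bounded on
a neighborhood of definite size of the support of $f_i$. Hence the functions
$f_{ij}$ are bounded and equicontinuous on $\Lambda$. Also, there is a fixed
$L$ such that $f_i$ vanishes on $\Lambda - A(\gamma_i,L)$.

By the Arzel\`a-Ascoli theorem, the $f_i$'s and $f_{ij}$'s lie in a compact
subset of $C(\Lambda)$, and the $b_{ij}$'s lie in a compact subset of
$C^1(S^n)$. Proposition \ref{sharp} then shows that the $S_i'$'s lie in a
compact subset of $\cL^{\delta,\infty}$. On this set the equicontinuous
functions $\Psi_s$ converge uniformly to $\Psi_\cU$, along $\cU$. By
Proposition \ref{invariance}, the $S_i''$'s are uniformly negligible. Using
Lemma \ref{psilemma}.a, we conclude that there is a single $s > 0$ such that
\begin{equation} \label{onescale}
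\Psi_s(S_i) \: \ge \: \Psi_\cU(S_i) - \epsilon
\qquad \text{for all } r \le r_0 \text{ and all } i.
\end{equation}

Unitary invariance, Proposition \ref{calculus}.a and the homogeneity in
Proposition \ref{identify} give
\[
\Psi_\cU(S_i) \: = \: I(r^{-1} \chi_i^2 \alpha) \: = \:
r^{-\delta} \int_\Lambda \chi_i^{2\delta} \, |\alpha|_\cU^\delta \, d\mu.
\]
The $\chi_i$'s are contractions with disjoint supports. By Lemma
\ref{psilemma}.b, (\ref{scaling}), (\ref{onescale}) and (\ref{mostmass}),
\begin{align*}
\Psi_{rs}(q(\alpha)) \: & \ge \: \sum_i \Psi_{rs}(\chi_i \, q(\alpha) \,
\chi_i) \: = \: r^\delta \sum_i \Psi_s(S_i) \\
& \ge \: \sum_i \int_\Lambda \chi_i^{2\delta} \, |\alpha|_\cU^\delta \, d\mu
\: - \: C_0 \epsilon \\
& \ge \: I(\alpha) \: - \: 2\epsilon \sup_\Lambda |\alpha|_\cU^\delta
\: - \: C_0 \epsilon.
\end{align*}
This holds for every $r \le r_0$, with $s$ fixed. Let $r \rightarrow 0$ and
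then $\epsilon \rightarrow 0$.
\end{proof}

\begin{corollary} \label{weylforms}
There is an $\SO(n)$-invariant norm $|\cdot|_F$ on $\C^n$ such that whenever
$\alpha \in {\mathcal E}$ and $T \equiv q(\alpha)$,
\[
\lim_{j \rightarrow \infty} j \, s_j(T)^\delta \: = \:
\int_\Lambda |\alpha|_F^\delta \, d\mu.
\]
\end{corollary}
\begin{proof}
Given $\alpha$, apply Proposition \ref{fekete} to an ultrafilter along which
$\Psi_t(q(\alpha))$ tends to its upper limit. This shows that
$\lim_{t \rightarrow 0} \Psi_t(q(\alpha))$ exists. Now fix any one ultrafilter
$\cU$. By Proposition \ref{identify}, the limit equals
$\int_\Lambda |\alpha|_\cU^\delta \, d\mu$ for every $\alpha$. Put
$|\cdot|_F = (\delta-1)^{1/\delta} \, |\cdot|_\cU$, and apply parts a and c of
Lemma \ref{psilemma}.
\end{proof}

Since $f [F,a] \equiv q(f \, da)$, this proves (\ref{mainweyl}).

\section{The trace formula} \label{dixmier}

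In this section we finish the proof of Theorem \ref{main}, and then specialize
it to the setting of Connes and Sullivan.

\subsection{Localization of the Dixmier trace}

A Dixmier trace is a positive trace on $\cL^{1,\infty}$. On a positive operator
$S$, it is obtained by applying a suitable generalized limit $\omega$ to the
sequence $\frac{1}{\log(J+1)} \sum_{j \le J} s_j(S)$
\cite[Chapter IV.2]{Connes}. If $j s_j(S)$ converges then $\Tr_\omega(S)$ is
its limit.

\begin{proposition} \label{trace}
If $\alpha \in {\mathcal E}$, $T \equiv q(\alpha)$ and $f \in C(\Lambda)$ then
$\Tr_\omega(f |T|^\delta) = \int_\Lambda f \, |\alpha|_F^\delta \, d\mu$.
\end{proposition}
\begin{proof}
Put $d\nu = |\alpha|_F^\delta \, d\mu$. For a Borel set $A$, put
\[
\tau(A) \: = \: \Tr_\omega(1_A |T|^\delta 1_A), \qquad
\tau'(A) \: = \: \Tr_\omega(1_A |T^*|^\delta 1_A).
\]
By the trace property, $\tau(A) = \Tr_\omega(1_A |T|^\delta)$, and similarly
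for $\tau'$. So $\tau$ and $\tau'$ are finitely additive. By Corollary
\ref{weylforms}, both have total mass $\nu(\Lambda)$.

Suppose that $\mu(\partial A) = 0$, the boundary being taken in $\Lambda$. Let
$\{\psi_j\}$ and $\{\psi_j'\}$ be orthonormal systems in the range of $1_A$
such that the numbers $\langle T\psi_j, \psi_j' \rangle$ are the nonzero
singular values of $1_A T 1_A$. The polar decomposition of $T$, with the
Cauchy-Schwarz and Jensen inequalities, gives
\begin{align*}
s_j(1_A T 1_A)^\delta \: & \le \:
\langle |T| \psi_j, \psi_j \rangle^{\delta/2} \,
\langle |T^*| \psi_j', \psi_j' \rangle^{\delta/2} \\
& \le \: \langle |T|^\delta \psi_j, \psi_j \rangle^{1/2} \,
\langle |T^*|^\delta \psi_j', \psi_j' \rangle^{1/2}.
\end{align*}
Summing, and using Ky Fan's maximum principle,
\[
\Big( \sum_{j \le J} s_j(1_A T 1_A)^\delta \Big)^2 \: \le \:
\Big( \sum_{j \le J} s_j(1_A |T|^\delta 1_A) \Big)
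\Big( \sum_{j \le J} s_j(1_A |T^*|^\delta 1_A) \Big).
\]
If $g$ is continuous and $0 \le g \le 1_A$ then
$s_j(gTg) \le s_j(1_A T 1_A)$, while
$j \, s_j(gTg)^\delta \rightarrow \int g^{2\delta} \, d\nu$ by Corollary
\ref{weylforms}. Take square roots above, divide by $\log(J+1)$ and apply the
Cauchy-Schwarz inequality for $\omega$. The supremum over $g$ then gives
\[
\nu(A) \: \le \: \sqrt{\tau(A) \, \tau'(A)} \: \le \:
\tfrac12 \left( \tau(A) + \tau'(A) \right).
\]

The same inequalities hold for $\Lambda - A$. When the two chains are added,
both ends equal $\nu(\Lambda)$. Hence all of the inequalities are equalities,
and so $\tau(A) = \tau'(A) = \nu(A)$. This proves the formula for $f = 1_A$. A
continuous function is a uniform limit of linear combinations of such
indicator functions, so the proposition follows.
\end{proof}

Taking $T = [F,a]$ and $\alpha = da$ gives (\ref{maintrace}). Together with
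Proposition \ref{sharp} and Corollary \ref{weylforms}, this completes the proof
of Theorem \ref{main}.

\subsection{Quasicircles}

Let $\Gamma$ be a finitely generated Kleinian group whose limit set is a Jordan
curve $\Lambda \subset \C$, other than a round circle. Parabolic elements are
allowed. Let $\phi : S^1 \rightarrow \Lambda$ be the boundary value of a
Riemann map onto the bounded component of $\C - \Lambda$. Let $F$ be the
operator on $L^2(S^1)$ that is $1$ on the Hardy space and $-1$ on its
orthogonal complement. Let $\nu$ be the probability measure on $\Lambda$ that
is $\delta$-conformal with respect to the Euclidean metric of $\C$.

\begin{corollary} \label{circle}
There is a constant $c \in (0,\infty)$ such that
$\lim_{j \rightarrow \infty} j \, s_j([F,\phi])^\delta = c$. For every Dixmier
trace and every $f \in C(\Lambda)$,
\[
\Tr_\omega \left( (f \circ \phi) \, |[F,\phi]|^\delta \right) \: = \:
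c \int_\Lambda f \, d\nu.
\]
\end{corollary}
\begin{proof}
After passing to a subgroup of finite index, we can assume that $\Gamma$ is
torsion-free and preserves each side of $\Lambda$. It is then a quasiconformal
deformation of a Fuchsian lattice; see \cite[Section 3.1]{CSZ} for references.
Hence $\Gamma$ is geometrically finite, $\Lambda$ is a quasicircle and $\phi$
is quasisymmetric. Also, $\delta > 1$ by \cite[Corollary 1.7]{BJ}. The Riemann
map conjugates $\Gamma$ to a M\"obius group of $S^1$. Thus Theorem \ref{main}
applies, with $n = 2$, $m = 1$ and $k = 0$.

Let $a \in C^\infty(S^2)$ agree with the complex coordinate $z$ near $\Lambda$.
By rotation invariance, $|da|_F$ is a positive multiple of $1 + |z|^2$ there.
The measure $(1+|z|^2)^\delta \, d\mu$ is a multiple of $\nu$.
\end{proof}

\noindent
{\bf Remark : } A bounded trace on $\cL^{1,\infty}$ vanishes on the operators
with $s_j = o(1/j)$. If it takes the value one on the diagonal operator with
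entries $1/j$, then by Corollary \ref{circle} it takes the value $c$ on
$|[F,\phi]|^\delta$. Thus, for normalized traces, the trace-dependent constants
of \cite[Theorem 1.1(b)]{CSZ} are all equal to the same positive number.

\end{document}
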